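\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tV}{\widetilde{V}}

\title{A Short, Tight Analysis of Online Nash Social Welfare\\ Maximization with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of $T$ divisible goods must be divided online among $N$ agents, given a prediction of each agent's total value for the goods. Banerjee, Gkatzelis, Gorokh, and Jin showed that their Set-Aside Greedy algorithm approximates the optimal Nash social welfare within a factor of $O(\log\min\{N,T\})$, with an explicit dependence on the prediction errors.

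We give a half-page proof of this theorem, including the dependence on $N$, on $T$, and on the errors. The proof applies a single fact, that Nash welfare is at most average utility, in two different systems of units. It needs no dual program, market equilibrium, or continuous-time model, and it gives a stronger bound than the original argument.

With exact predictions, our bound is tight up to an additive $o(1)$: the competitive ratio of the algorithm is $2\ln N-2\ln\ln N+o(1)$. In particular, the original statement is missing a constant factor. We also show that the original inequality holds as printed, with binary logarithms, if the algorithm sets aside a quarter of each good instead of a half.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider $N$ agents who share a stream of $T$ divisible goods. When a good arrives, the agents' values for it are revealed, and it must be divided at once. The objective is the \emph{Nash social welfare} (NSW), the geometric mean of the agents' final utilities, which rewards efficient allocations but penalizes leaving anyone with very little.

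Without information about the future, no algorithm improves on an equal split by more than a constant factor in the worst case. \citet{BGGJ22} proved this, and then showed that one number per agent is enough to do exponentially better. Their \emph{Set-Aside Greedy} algorithm receives a prediction $\tV_i$ of agent $i$'s total value $V_i$. It shares half of each good equally. It allocates the other half greedily, crediting each agent in advance with the utility she is predicted to get from the equal shares.

Their main theorem \citep[Theorem~1]{BGGJ22} states that if $V_i/d_i\le\tV_i\le c_iV_i$, where $c_i,d_i\ge1$, then the competitive ratio $\gamma$ of this algorithm satisfies
\begin{equation}
\label{eq:original}
\gamma\le\Big(\prod_{i=1}^N c_i\Big)^{1/N}
\min\Big\{\log(2N)+\frac1N\sum_{i=1}^N\log d_i,\ \ \log(2T)+\log\max_i d_i\Big\}.
\end{equation}
Our goal in this paper is a simple proof of this guarantee.

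The constant in \eqref{eq:original} needs a correction. Lemma~3 of \citep{BGGJ22} bounds a price by \emph{twice} the increase of a natural-logarithm potential, and this factor is dropped in the proof of their Lemma~4.\footnote{Statement numbers for \citep{BGGJ22} refer to the arXiv version.} What their argument establishes is therefore \eqref{eq:original} with $\log$ read as $2\ln$. Their asymptotic conclusions are unaffected.

\subsection{Our Results}

Throughout, we write
\[
K=\min\{N,T\},\qquad C=\Big(\prod_{i=1}^N c_i\Big)^{1/N},\qquad D=\Big(\prod_{i=1}^N d_i\Big)^{1/N}.
\]
Our main result is a short proof of the following theorem.

\begin{restatable}{theorem}{main}
\label{thm:main}
Let $R>0$ be the solution of $Re^{R/2}=2KD$. The competitive ratio of Set-Aside Greedy satisfies
\[
\gamma\ \le\ CR\ \le\ 2C\ln(2KD).
\]
\end{restatable}

Since $\ln D=\frac1N\sum_i\ln d_i\le\ln\max_i d_i$, this implies both branches of \eqref{eq:original} with $\log=2\ln$. It also replaces the largest error in the second branch by the geometric mean of the errors.

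Our second result shows that the short proof gives up essentially nothing, and that the factor of $2$ belongs to the algorithm.

\begin{restatable}{theorem}{tight}
\label{thm:tight}
Let $R_N>0$ be the solution of $R_Ne^{R_N/2}=2N$. With $N$ agents, exact predictions, and arbitrarily many rounds, the competitive ratio of Set-Aside Greedy is
\[
R_N-o(1)=2\ln N-2\ln\ln N+o(1)\qquad\text{as }N\to\infty.
\]
For $N=2^{20}$ it exceeds $22$.
\end{restatable}

For $N=2^{20}$ and exact predictions, the right side of \eqref{eq:original} is at most $21$ with either binary or natural logarithms. So \eqref{eq:original} is false under both literal readings. The printed constant can nevertheless be recovered by changing one parameter of the algorithm.

\begin{restatable}{proposition}{quarter}
\label{prop:quarter}
If Set-Aside Greedy sets aside a quarter of each good instead of a half, then $\gamma\le C\log_2(2KD)$. In particular, \eqref{eq:original} holds as printed with $\log=\log_2$.
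\end{restatable}

\medskip
\noindent\textbf{Technical Highlights.}
Each agent's utility can be measured in any unit, and the analysis may choose the units after the run has ended. In all units, the optimum is at most $\frac1N\sum_t\max_i v_{i,t}$, where $v_{i,t}$ is agent $i$'s value for good $t$. We use this twice. In units where every agent's \emph{total value} is $1$, the sum is at most $\min\{N,T\}$, so the algorithm does not start far below the optimum. In units where every agent's \emph{final predicted utility} is $1$, the predicted welfare grows exponentially in the same sum, so a poor finish would require an exponentially poor start. The theorem follows by comparing these two estimates.

\medskip
\noindent\textbf{Paper Structure.}
Section~\ref{sec:setting} fixes the model. Section~\ref{sec:upper} defines the algorithm and contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:tight}. After a discussion in Section~\ref{sec:discussion}, we prove Proposition~\ref{prop:quarter} in Section~\ref{sec:additional}.

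\subsection{Related Work}

The model, the algorithm, and the logarithmic guarantee are due to \citet{BGGJ22}. Their proof certifies the ratio with a pair of dual linear programs, characterizes a greedy step through an auxiliary Fisher market, and charges the resulting prices to a logarithmic potential. It then bounds the potential by two separate calculations, one for $N$ and one for $T$. Our Lemma~\ref{lem:utilitarian} is the unweighted case of their certificate, and our one-round estimate is a multiplicative form of their Lemma~3. We prove both directly. A version of the one-round estimate also appears in \citet{HLSW23}, whose analysis of balanced instances contains the idea of letting the unknown ratio appear on both sides of an inequality.

The shortest earlier analysis that we know is the ``Fundamental Lemma of Nashian Allocation'' of \citet{HLSW25}. They pass to a continuous-time model and to a relaxed problem in which agents have a base utility. They then compare the greedy rule with an arbitrary second allocation at every instant, and integrate. For agents whose total values equal $1$, this gives the $O(\log N)$ bound. It does not give the dependence on $T$ or on the individual errors $c_i,d_i$. Like theirs, our proof uses the first-order condition for a greedy step, a telescoping potential, and the AM--GM inequality. It dispenses with both changes of model and with tracking a second allocation. Moreover, the dependence on $N$, $T$ and the $d_i$ comes from reusing the bound that the analysis of the greedy steps already requires. Their lemma is stronger in a different respect: it controls the arithmetic mean of the agents' utility ratios, which they need for $p$-mean welfare.

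Rescaling valuations to suit an analysis is a familiar device for offline Nash welfare; see \citet{CG15}, who scale according to a market equilibrium. In the online setting, related algorithms have been studied for generalized means by \citet{BKM22} and for public goods by \citet{BGHJMS23}. \citet{YLK23} analyze integral greedy rules. Each phase of our lower bound resembles the two-agent inputs in their analysis of envy, in which one agent keeps narrowly losing goods to another whose utility grows.

\section{Setting}
\label{sec:setting}

In round $t\in[T]$, one unit of a divisible good arrives, together with a value $v_{i,t}\ge0$ for each agent $i\in[N]$. An allocation $\bx$ specifies shares $x_{i,t}\ge0$ with $\sum_i x_{i,t}=1$, and gives agent $i$ the utility $u_i(\bx)=\sum_t v_{i,t}x_{i,t}$. For a nonnegative vector $a$, let $G(a)=(\prod_{i=1}^N a_i)^{1/N}$. Then
\[
\NSW(\bx)=G\big(u_1(\bx),\dots,u_N(\bx)\big),\qquad \OPT=\max_{\bx}\NSW(\bx).
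\]
We assume that every total value $V_i=\sum_t v_{i,t}$ is positive, since otherwise all allocations have welfare zero.

An online algorithm is given predictions $\tV_i\in[V_i/d_i,\,c_iV_i]$ at the outset, where $c_i,d_i\ge1$, and chooses the shares of round $t$ without seeing later values. Its competitive ratio $\gamma$ is the supremum of $\OPT/\NSW(\hat\bx)$ over instances, where $\hat\bx$ is its output.

\section{Analysis of the Set-Aside Greedy Algorithm}
\label{sec:upper}

The algorithm of \citep{BGGJ22} maintains a vector $w_t=(w_{i,t})_{i\in[N]}$ of \emph{predicted utilities}, given by
\[
w_{i,0}=\frac{\tV_i}{2N},\qquad w_{i,t}=w_{i,t-1}+v_{i,t}z_{i,t}.
\]
In round $t$ it chooses the greedy shares $z_{i,t}\ge0$, with $\sum_i z_{i,t}=\frac12$, to maximize $\sum_i\ln w_{i,t}$. It then allocates $\hat x_{i,t}=\frac1{2N}+z_{i,t}$.

\main*

We first record an upper bound on the optimum, and then apply it twice.

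\subsection{A Utilitarian Upper Bound for the Optimum}

Let $m_t=\max_i v_{i,t}$.

\begin{lemma}
\label{lem:utilitarian}
In every instance, $\OPT\le\frac1N\sum_t m_t$.
\end{lemma}

\begin{proof}
The geometric mean of the utilities is at most their average, and good $t$ contributes at most $m_t$ to their sum.
\end{proof}

We are free to \emph{change units}, that is, to multiply the values and the prediction of each agent $i$ by some $\lambda_i>0$. This adds a constant to the objective of each round, so the same shares remain a run of the algorithm. It multiplies $\OPT$ and every $G(w_t)$ by $G(\lambda)$, and leaves $c_i$ and $d_i$ unchanged. Thus each ratio $\OPT/G(w_t)$ can be estimated in whichever units we like.

\subsection{Bounding the Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=\OPT/G(w_T)$. The equal shares are worth $V_i/(2N)\ge w_{i,0}/c_i$ to agent $i$, so $w_{i,T}\le c_iu_i(\hat\bx)$, and hence $\OPT/\NSW(\hat\bx)\le Cr$. We claim that
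\begin{equation}
\label{eq:sandwich}
re^{r/2}\ \le\ \frac{\OPT}{G(w_0)}\ \le\ 2KD.
\end{equation}
This gives $r\le R$. Also $R\le2\ln(2KD)$, because either $R\le1<2\ln2$ or $e^{R/2}\le2KD$.

\smallskip
\emph{For the right inequality, choose units in which every $V_i=1$.} Then $\sum_t m_t\le K$, because $m_t\le1$ and all the values together sum to $N$. So $\OPT\le K/N$ by Lemma~\ref{lem:utilitarian}, while $G(w_0)\ge1/(2ND)$.

\smallskip
\emph{For the left inequality, choose units in which every $w_{i,T}=1$.} Then $r=\OPT$, and every $w_{j,t}\le1$. If $z_{i,t}>0$, moving a little of this share to an agent $j$ cannot increase the objective of round $t$, so
\[
\frac{v_{i,t}}{w_{i,t}}\ \ge\ \frac{v_{j,t}}{w_{j,t}}\ \ge\ v_{j,t}\qquad\text{for all }j.
\]
Therefore, whether or not $z_{i,t}$ is positive,
\[
\frac{w_{i,t-1}}{w_{i,t}}\ =\ 1-z_{i,t}\frac{v_{i,t}}{w_{i,t}}\ \le\ 1-z_{i,t}m_t\ \le\ e^{-z_{i,t}m_t}.
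\]
Multiplying over all $i$ and $t$, and using $\sum_i z_{i,t}=\frac12$ and Lemma~\ref{lem:utilitarian}, we get
\[
G(w_0)\ \le\ \exp\Big(-\frac1{2N}\sum_t m_t\Big)\ \le\ e^{-r/2}.\qedhere
\]
\end{proof}

\section{Lower Bound}
\label{sec:lower}

We now show that the analysis is tight. In the hard instance the agents take turns. During her turn, an agent wins goods that would be very valuable to her predecessor, whose predicted utility is just high enough for the greedy rule to pass her over.

\tight*

\begin{proof}
The upper bound $R_N$ follows from Theorem~\ref{thm:main}. For the lower bound, fix $N\ge2$, an integer $k\ge1$, and a real $q>1$. Put
\[
p=2(1-1/q),\qquad Q=q^k,\qquad \rho_k=kp.
\]

\textbf{The instance.} There are $N$ phases of $k$ goods each, followed by one last good. The $s$-th good of phase $j$ is worth $pq^s=2(q^s-q^{s-1})$ to agent $j$ and, if $j>1$, is worth $pQ$ to agent $j-1$. The last good is worth $\rho_kQ$ to agent $N$. All other values are zero. Every agent has total value $2(Q-1)+\rho_kQ$, which increases continuously from $0$ to $\infty$ with $q$. We choose $q$ to make this total $2N$, that is,
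\begin{equation}
\label{eq:choice}
(\rho_k+2)\,Q=2N+2.
\end{equation}
The predictions are exact, so $w_{i,0}=1$ for all $i$.

\textbf{The run.} We claim that the entire greedy half of each good in phase $j$ goes to agent $j$. This is clear for $j=1$. For $j>1$, by induction, agents $j$ and $j-1$ have predicted utilities $q^{s-1}$ and $Q$ just before the $s$-th good. No one else values this good. Giving the two agents the shares $\frac12-y$ and $y$ makes the product of their predicted utilities
\[
(q^s-ypq^s)(Q+ypQ)=q^sQ\,(1-p^2y^2),
\]
which is uniquely maximized at $y=0$. This proves the claim.

Since the predictions are exact, final utilities equal final predicted utilities. They are $Q$ for each agent $j<N$, and $Q(1+\rho_k/2)$ for agent $N$. Offline, we can give phase $j+1$ to agent $j$ for each $j<N$, and the last good to agent $N$. Everyone then has utility at least $\rho_kQ$. The ratio on this instance is thus at least
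\[
\rho_k(1+\rho_k/2)^{-1/N}\ \ge\ \rho_ke^{-\rho_k/(2N)}\ \ge\ \rho_k-\frac{\rho_k^2}{2N}.
\]

\textbf{The limit.} Let $k\to\infty$ with $N$ fixed. By \eqref{eq:choice} we have $\rho_k\le2N$, so $Q=(1-\frac{\rho_k}{2k})^{-k}=(1+o(1))\,e^{\rho_k/2}$. Hence $\rho_k$ tends to the positive solution $\rho$ of
\[
(\rho+2)\,e^{\rho/2}=2N+2,
\]
and $\gamma\ge\rho-\rho^2/(2N)$. Note that $\rho\le2\ln(N+1)$. If $\rho<R_N$, then dividing the equations that define $R_N$ and $\rho$ gives
\[
e^{(R_N-\rho)/2}\ <\ \frac{\rho+2}{R_N}\ <\ 1+\frac{2}{R_N}\ \le\ e^{2/R_N}.
\]
So in all cases $\rho\ge R_N-4/R_N$, and $\gamma\ge R_N-o(1)$ as $N\to\infty$. The expansion of $R_N$ follows from $R_N/2=\ln N-\ln(R_N/2)$.

Finally, take $N=2^{20}$. Since $24.5\,e^{11.25}<1.9\cdot10^6<2N$, we have $22.5<\rho<28$, and so $\gamma>22$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We close with two remarks on the proof.

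\medskip
\noindent\textbf{Other starting utilities.}
The left inequality in \eqref{eq:sandwich} uses nothing about $w_0$ except that it is positive. From any such start, the greedy rule reduces the gap between predicted and optimal welfare from $\Delta=\OPT/G(w_0)$ to at most $\max\{1,2\ln\Delta\}$. The predictions serve to make $\Delta$ small, and the equal shares serve to turn predicted utility into actual utility.

\medskip
\noindent\textbf{The size of the set-aside.}
Theorem~\ref{thm:tight} concerns one algorithm, and is not a lower bound for the problem. Its leading factor of $2$ comes from allocating only half of each good greedily. The next section shows that a smaller set-aside reduces this factor.

\section{Additional Proofs}
\label{sec:additional}

We now consider the variant that gives every agent a share $\frac1{4N}$ of each good, starts from $w_{i,0}=\tV_i/(4N)$, and chooses greedy shares with $\sum_i z_{i,t}=\frac34$.

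\quarter*

\begin{proof}
The proof of Theorem~\ref{thm:main} applies with only these constants changed. With $r=\OPT/G(w_T)$, it gives $\OPT/\NSW(\hat\bx)\le Cr$ and
\[
re^{3r/4}\le4KD.
\]
Let $L=\log_2(2KD)$. We must show that $r\le L$.

If $KD\ge2$, then $L\ge2$. As $e^{3/4}>2$, we get $Le^{3L/4}\ge2\cdot2^L=4KD$, and so $r\le L$.

Otherwise $K=1$ and $1\le D<2$. With a single agent or a single good, the equal split is optimal, so $\OPT=G(V)/N$. Also, $G(w_T)$ is at least the value it would have if the greedy shares were equal. Equal greedy shares would give agent $i$ the predicted utility $(\tV_i+3V_i)/(4N)\ge V_i/(Nd_i)$. Hence $r\le D$, and $D\le1+\log_2D=L$ by the concavity of $\log_2$ on $[1,2]$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Banerjee et~al.(2022)]{BGGJ22}
S.~Banerjee, V.~Gkatzelis, A.~Gorokh, and B.~Jin.
\newblock Online Nash social welfare maximization with predictions.
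\newblock In \emph{SODA}, 2022. arXiv:2008.03564.

\bibitem[Banerjee et~al.(2023)]{BGHJMS23}
S.~Banerjee, V.~Gkatzelis, S.~Hossain, B.~Jin, E.~Micha, and N.~Shah.
\newblock Proportionally fair online allocation of public goods with predictions.
\newblock In \emph{IJCAI}, 2023. arXiv:2209.15305.

\bibitem[Barman et~al.(2022)]{BKM22}
S.~Barman, A.~Khan, and A.~Maiti.
\newblock Universal and tight online algorithms for generalized-mean welfare.
\newblock In \emph{AAAI}, 2022. arXiv:2109.00874.

\bibitem[Cole and Gkatzelis(2015)]{CG15}
R.~Cole and V.~Gkatzelis.
\newblock Approximating the Nash social welfare with indivisible items.
\newblock In \emph{STOC}, 2015.

\bibitem[Huang, Lee, Shu, and Wang(2025)]{HLSW25}
Z.~Huang, C.~S. Lee, X.~Shu, and Z.~Wang.
\newblock The long arm of Nashian allocation in online $p$-mean welfare maximization.
\newblock arXiv:2504.13430, 2025.

\bibitem[Huang, Li, Shu, and Wei(2023)]{HLSW23}
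Z.~Huang, M.~Li, X.~Shu, and T.~Wei.
\newblock Online Nash welfare maximization without predictions.
\newblock In \emph{WINE}, 2023. arXiv:2211.03077.

\bibitem[Yang et~al.(2023)]{YLK23}
Z.~Yang, L.~Liao, and C.~Kroer.
\newblock Greedy-based online fair allocation with adversarial input: Enabling best-of-many-worlds guarantees.
\newblock arXiv:2308.09277, 2023.

\end{thebibliography}

\end{document}
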